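\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tD}{\widetilde D}
\newcommand{\sa}{\mathsf a}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\nn}{\nonumber}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf A Correspondence between General Kerr Metrics\\
and Kaluza-Klein AdS Black Holes and Droplets}

\vspace{30pt}

\underline{ABSTRACT}
\end{center}

Ma and L\"u related Ricci-flat Kerr metrics with equal angular momenta to static planar black holes of Kaluza-Klein AdS gravity, by continuing the dimension of a squashed sphere to a negative value. We extend their correspondence to every infinite family of homogeneous spheres and to any cosmological constant. The largest dual theory has $SU(2)$ gauge fields, and in seven dimensions it is a sector of maximal gauged supergravity. We also give a version for Ricci-flat cones, which needs no torus on the AdS side and applies to Kerr metrics with arbitrary angular momenta. It produces Wu's general rotating charged AdS black holes in all dimensions. It further yields exact static and rotating black droplets in every dimension $\tD\ge5$, which are regular on and between their horizons. In five and seven dimensions these lift to type IIB supergravity and M-theory.

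\tableofcontents

\section{Introduction}

Charged black holes of ungauged supergravity can usually be generated from neutral ones by global symmetries. A scalar potential breaks these symmetries, and so the rotating black holes of gauged supergravity have mostly been found by guessing an ansatz and testing it one dimension at a time. It is therefore useful to have maps from the vacuum Einstein equations to theories with an anti-de Sitter (AdS) vacuum.

One such map is the AdS/Ricci-flat correspondence \cite{CCGS1,CCGS2,CS}. It relates Ricci-flat metrics containing a round sphere $S^n$ to $\tD$-dimensional AdS gravity on a torus, under the continuation $n\to-(\tD-2)$. A version with a cosmological constant on both sides was given in \cite{DF}, and the same duality appears in the theory of quasi-Einstein metrics \cite{Case}. Ma and L\"u \cite{ML} added a Maxwell field by squashing the sphere along its $U(1)$ Hopf fibre. The dual theory is then Kaluza-Klein AdS gravity, and the odd-dimensional Kerr metrics with all angular momenta equal become static charged black holes with planar horizons. They left more general distortions of the sphere as an open question.

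In this paper we extend the correspondence of \cite{ML} in two directions. First, we treat all homogeneous distortions that exist in infinitely many dimensions, allowing a cosmological constant on one side and any Einstein space in place of the torus on the other. The quaternionic Hopf fibration leads to an AdS theory with $SU(2)$ gauge fields and six scalars. Second, we remove the torus altogether. We show that a Ricci-flat cone induces a solution of the AdS theory on its null cone. The geometric idea is borrowed from the ambient construction of Fefferman and Graham \cite{FG}.

The second version applies to the Ricci-flat Kerr metrics \cite{MP} with arbitrary angular momenta. For one choice of signature it gives the general rotating Kaluza-Klein AdS black holes of Wu \cite{Wu} (see also \cite{Chow,WW}). These solutions are not new, but in \cite{Wu} the field equations were verified only for $\tD=4,5,6,7$. The correspondence explains their form and establishes them for every $\tD$.

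Another choice gives black droplets, that is, horizons which hang from a black hole on the conformal boundary and close off smoothly in the bulk. Exact droplets are known in four dimensions, where they come from C-metrics \cite{HMR,CDMS,LVP}, while in five dimensions they have been constructed numerically \cite{FLW}. To our knowledge, the ones found here are the first regular closed-form droplets in $\tD\ge5$.

The paper is organized as follows. Section 2 introduces the two theories and proves both versions of the correspondence. Section 3 applies them to the Kerr metrics and gives a non-abelian example. We conclude in section 4. The curvature of the squashed spheres, the equations of the AdS theory and some coordinate computations are presented in appendices A, B and C.

\section{An AdS/Ricci-flat correspondence}

\subsection{The two theories}

Let $G$ be the trivial group, $U(1)$ or $Sp(1)=SU(2)$, of dimension $k=0,1,3$. The unit sphere $S^n$ is a principal $G$-bundle over $S^n$, $\mathbb{CP}^m$ or $\mathbb{HP}^m$ respectively, with
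\be
d\Omega_n^2=\sigma^i\sigma^i+d\Sigma_d^2\,,\qquad n=d+k\,,\qquad i=1,\ldots,k\,.
\ee
The base has real dimension $d$ and Einstein constant
\be
\kappa=d+3k-1\,.
\ee
Our first theory is Einstein gravity, $\hat R_{MN}=\lambda\hat g_{MN}$, with the ansatz
\be
d\hat s^2=ds_{p+2}^2+h_{ij}(\sigma^i+A^i)(\sigma^j+A^j)+X^2d\Sigma_d^2\,.\label{ansatz}
\ee
The fields $h_{ij}$, $A^i$ and $X$ live in $p+2$ dimensions. The ansatz contains every homogeneous metric on a sphere, apart from the $Spin(9)$-invariant family on $S^{15}$ \cite{Ziller}, which has no dimension parameter to continue.

Restricted to a single Hopf fibre, the first two terms of (\ref{ansatz}) define a metric $g_{ab}$ on a principal $G$-bundle $P$ over the $(p+2)$-dimensional spacetime. Let $\xi_i$ be the Killing vectors that generate $G$, normalized to be orthonormal when $h_{ij}=\delta_{ij}$, and set
\be
\tau_{ab}=\sum_i\xi_{ia}\xi_{ib}\,,\qquad \tau=g^{ab}\tau_{ab}=\tr h\,.
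\ee
In appendix A we show that the Ricci tensor of (\ref{ansatz}) is block diagonal. It equals ${\cal R}_{ab}$ along $P$, and ${\cal R}_\Sigma$ times the metric along the base, where
\begin{align}
{\cal R}_{ab}&=R_{ab}-d\,\frac{\nabla_a\nabla_bX}{X}+d\,\frac{\tau_{ab}}{X^4}\,,\nn\\
{\cal R}_\Sigma&=\frac{\kappa}{X^2}-\frac{2\tau}{X^4}-\frac{\Box X}{X}-(d-1)\frac{(\partial X)^2}{X^2}\,.\label{ricci}
\end{align}
The Einstein equations are thus
\be
{\cal R}_{ab}=\lambda g_{ab}\,,\qquad {\cal R}_\Sigma=\lambda\,.\label{einstein}
\ee
These equations for $(P,g,X)$ make sense for every real $n$. This is what we mean by an Einstein metric, or for $\lambda=0$ a Ricci-flat metric, with a sphere of negative dimension.

The second theory lives in $\tD\ge4$ dimensions. It contains a metric, gauge fields $A^i$ for $G$ and a positive symmetric matrix $\tilde h_{ij}$ of scalars. With $\Phi^{2(\tD-2)}=\det\tilde h$, its Lagrangian is
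\begin{align}
\widetilde{\cal L}&=\sqrt{|\tilde g|}\Big(\widetilde R-(\tD-2)\frac{(\partial\Phi)^2}{\Phi^2}-\tfrac14\tr(\tilde h^{-1}D\tilde h)^2-\tfrac14\Phi^2\tilde h_{ij}F^i_{\mu\nu}F^{j\,\mu\nu}-V\Big),\nn\\
V&=-\Phi^{-2}\Big(R_G+(\tD+k-2)(\tr\tilde h+\tD-2k-1)\Big).\label{ads}
\end{align}
Here $R_G=0$ for $k=0,1$, while for $k=3$
\be
R_G=\frac{2\big((\tr\tilde h)^2-2\,\tr\tilde h^2\big)}{\det\tilde h}\,,\qquad F^i=dA^i-\epsilon^{ijl}A^j\wedge A^l\,.
\ee
All kinetic terms have the physical sign, and $\tilde h_{ij}=\delta_{ij}$ gives an AdS vacuum of unit radius. For $k=1$ we write $\tilde h=H$, and (\ref{ads}) is the Kaluza-Klein AdS gravity of \cite{ML} with $\ell=1$. For $k=3$ and $\tD=7$ it is a consistent truncation of maximal gauged supergravity to an $SO(3)$ sector, as we verify in appendix B.

The field equations become simple if we assemble the fields into a metric in $N=\tD+k$ dimensions,
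\be
d\bar s^2=\Phi^{-2}d\tilde s^2+\tilde h_{ij}(\sigma^i+A^i)(\sigma^j+A^j)\,.\label{lift}
\ee
We show in appendix B that they are equivalent to
\be
\bar E_{ab}\equiv\bar R_{ab}+d\,\bar\tau_{ab}-(\kappa-2\bar\tau)\,\bar g_{ab}=0\,,\qquad d=2-N\,.\label{E}
\ee
The value $d=2-N$ corresponds to the sphere dimension
\be
n=-(\tD-2)\,.\label{dim}
\ee

\subsection{The correspondence}

Let $ds_q^2$ be any Einstein metric of dimension $q\ge1$ with Einstein constant $\lambda$, and let $\tD=p+2+q$. The first form of the correspondence is as follows.

\medskip
{\it The metric (\ref{ansatz}) is Einstein with constant $\lambda$ at $n=-(\tD-2)$ if and only if}
\be
d\tilde s^2=\frac{\Phi^2}{X^2}\big(ds_{p+2}^2+ds_q^2\big)\,,\qquad \tilde h_{ij}=\frac{h_{ij}}{X^2}\,,\label{map}
\ee
{\it together with the same $A^i$, solves the AdS theory (\ref{ads}).}
\medskip

To prove this, define ${\cal E}_{ab}={\cal R}_{ab}-{\cal R}_\Sigma\,g_{ab}$. For $d=2-N$, (\ref{ricci}) gives
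\begin{align}
{\cal E}_{ab}={}&R_{ab}+(N-2)\frac{\nabla_a\nabla_bX}{X}+\Big(\frac{\Box X}{X}-(N-1)\frac{(\partial X)^2}{X^2}\Big)g_{ab}\nn\\
&+d\,\frac{\tau_{ab}}{X^4}-\Big(\frac{\kappa}{X^2}-\frac{2\tau}{X^4}\Big)g_{ab}\,.\label{calE}
\end{align}
We apply this to the direct product of $P$ and $ds_q^2$, which has dimension $N$. In $N$ dimensions the first line is the Ricci tensor of $\bar g=X^{-2}g$. Since $\bar\tau_{ab}=X^{-4}\tau_{ab}$ and $\bar\tau=X^{-2}\tau$, the second line supplies the other terms of (\ref{E}). Hence ${\cal E}_{ab}=\bar E_{ab}$, and $\bar g$ is the lift (\ref{lift}) of (\ref{map}). The components of ${\cal E}_{ab}=0$ along $ds_q^2$ say that ${\cal R}_\Sigma=\lambda$. The components along $P$ then say that ${\cal R}_{ab}=\lambda g_{ab}$. This proves both directions.

For $k=0$ we recover the maps of \cite{CCGS2,DF,Case}. The correspondence of \cite{ML} is the case $k=1$, $\lambda=0$, with $ds_q^2$ a torus.

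\subsection{The correspondence on the null cone}

The map (\ref{map}) reaches only warped products with an Einstein factor. We now give a version that imposes no such structure.

We call $(P,g,X)$ a cone if it has a $G$-invariant vector field $T$ with
\be
\nabla_aT_b=g_{ab}\,,\qquad T^a\partial_aX=X\,.\label{cone}
\ee
For positive $n$ this says that (\ref{ansatz}) is a metric cone, in general of indefinite signature.

\medskip
{\it Let $(P,g,X)$ be a cone with $\dim P=\tD+k+2$ that is Ricci-flat at $n=-(\tD-2)$. Then the metric induced on}
\be
\bar P=\{\,T^aT_a=0\,,\ X=1\,\}
\ee
{\it solves (\ref{E}), and so defines a solution of the AdS theory through (\ref{lift}).}
\medskip

The proof uses the Gauss equation. We have $\nabla(T^aT_a)=2T$, and $T\cdot\nabla X=1$ on $\bar P$. Thus $\bar P$ is a non-degenerate submanifold of dimension $N$, and the $\xi_i$ are tangent to it. Its two null normals are
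\be
T\,,\qquad \underline T=\nabla X-\tfrac12(\partial X)^2\,T\,,\qquad T\cdot\underline T=1\,,
\ee
so that
\be
g^{ab}=\bar g^{ab}+T^a\underline T^b+\underline T^aT^b\,.\label{split}
\ee
The second fundamental forms along $T$ and $\underline T$ are $\bar g_{ab}$ and
\be
L_{ab}=\nabla_a\nabla_bX-\tfrac12(\partial X)^2\,\bar g_{ab}\,.
\ee
Differentiating (\ref{cone}) gives $R_{abcd}T^d=0$ and $T^a\nabla_a\nabla_bX=0$. By (\ref{split}), the traces that define $R_{ab}$ and $\Box X$ may therefore be taken with $\bar g^{ab}$. The contracted Gauss equation becomes
\begin{align}
\bar R_{ab}&=R_{ab}+(N-2)L_{ab}+\bar g^{cd}L_{cd}\,\bar g_{ab}\nn\\
&=R_{ab}+(N-2)\nabla_a\nabla_bX+\big(\Box X-(N-1)(\partial X)^2\big)\bar g_{ab}\,,
\end{align}
with tangential indices. This is the first line of (\ref{calE}) at $X=1$. Thus $\bar E_{ab}$ is the tangential part of ${\cal E}_{ab}$, which vanishes for a Ricci-flat cone. This completes the proof.

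The formal total dimension of the cone is $\dim P+d=4$. The field equations (\ref{E}) therefore play the role of the Fefferman-Graham obstruction \cite{FG} for a conformal geometry of formal dimension two.

\section{The mapping of solutions}

We take $k=1$ in the first three subsections and $k=3$ in the last.

\subsection{Ricci-flat Kerr/AdS Kerr-Schild solutions}

Let $Z$ be Cartesian coordinates on a Euclidean space with inner product $\langle\,,\rangle$, and let $\sa$ be an antisymmetric matrix with eigenvalues $\pm{\rm i}a_I$. The Kerr metric with arbitrary rotation parameters $a_I$ is
\be
d\hat s^2=-dt^2+dZ^2+\frac{\mu}{\Pi\,\Gamma}(dt+K)^2\,,\qquad \langle Z,(r^2-\sa^2)^{-1}Z\rangle=1\,,\label{mp}
\ee
where the second equation defines $r$, and
\be
K=\langle(r+\sa)^{-1}Z,dZ\rangle\,,\qquad \Pi=\det(r+\sa)\,,\qquad \Gamma=\langle Z,(r^2-\sa^2)^{-2}Z\rangle\,.
\ee
Myers and Perry showed that this is Ricci-flat in every dimension \cite{MP}. That statement is an algebraic identity in $Z$, $r$, $\sa$ and $\mu$. It therefore remains true when the inner product has any signature and $\sa$ is any generator of its orthogonal group.

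We first turn (\ref{mp}) into a cone. Replace $(t,Z)$ by $(t,Z)/\sqrt\epsilon$ and multiply the metric by $\epsilon$. The only changes are that $dt+K$ becomes $\sqrt\epsilon\,dt+K$, and that the right-hand side of the constraint becomes $\epsilon$. The limit $\epsilon\to0$ is smooth wherever $r\Pi\Gamma\ne0$, and $t$ then decouples. Dropping $t$ and adding any number of flat directions $Z_\perp$, we obtain the Ricci-flat metric
\be
d\hat s^2=dZ_\perp^2+dZ^2+\frac{\mu}{\Pi\,\Gamma}K^2\,,\qquad \langle Z,(r^2-\sa^2)^{-1}Z\rangle=0\,.\label{kerrcone}
\ee
Let $T$ generate the dilatations of $(Z_\perp,Z)$. The function $r$ has degree zero, while $K$ and $\Gamma$ have degree two, so ${\cal L}_T\hat g=2\hat g$. The constraint says that $v=(r+\sa)^{-1}Z$ is null, and hence
\be
K(T)=\langle v,(r+\sa)v\rangle=0\,.
\ee
The one-form dual to $T$ is therefore $\frac12d(Z_\perp^2+Z^2)$, which is closed. It follows that $\hat\nabla_MT_N=\hat g_{MN}$. The hypersurfaces $Z^2=\mp1$ of this cone include the Kerr-(A)dS metrics of \cite{GLPP}. Their generalizations with non-compact generators were studied in the de Sitter case in \cite{MPN}.

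Now write $Z=(Z',Z_*)$, where $Z_*\in\mathbb C^{m+1}$ consists of $m+1$ planes with a common rotation parameter $a$. The restriction $\sa'$ of $\sa$ to $Z'$ is arbitrary. The metric (\ref{kerrcone}) then has the form (\ref{ansatz}) with $X=|Z_*|$, and $P$ is obtained by keeping a single plane, $Z_*=Xe^{{\rm i}\psi}$. The number $m$ enters the metric on $P$ only through
\be
\Pi=(r^2+a^2)^{m+1}\det(r+\sa')\,.
\ee

The metric remains Ricci-flat for all real $m$. To see this, fix a point with $r=r_0$ and hold $\mu(r_0^2+a^2)^{-m-1}$ fixed. At that point the metric on $P$ is independent of $m$, and its derivatives are polynomials in $m$. So are the quantities (\ref{ricci}). They vanish for all positive integers $m$, and hence identically.

We may thus set $m+1=-\frac12(\tD-3)$ and apply section 2.3. We take $(Z_\perp,Z')$ to span $\mathbb R^{\tD-1,2}$. Then $\bar P$ is given by $X=1$ and $Z_\perp^2+Z'^2=-1$, which is ${\rm AdS}_{\tD}\times S^1$, and the induced metric is
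\be
d\bar s^2=ds^2_{\rm AdS}+d\psi^2+\frac{\eta(r)}{r^2\Gamma}K^2\,,\qquad
\eta=\frac{\mu\,r^2(r^2+a^2)^{\frac12(\tD-3)}}{\det(r+\sa')}\,.\label{master}
\ee
Write $K=K'-e\,d\psi$, with $e=a/(r^2+a^2)$, and put ${\cal H}=\eta/(r^2\Gamma)$. Comparing with (\ref{lift}), we reach the following result.

\medskip
{\it For every $\tD\ge4$ and every choice of $\mu$, $a$, $\sa'$ and $Z_\perp$, the fields}
\begin{align}
d\tilde s^2&=H^{\frac1{\tD-2}}\Big(ds^2_{\rm AdS}+\frac{\cal H}{H}K'^2\Big),\qquad A=-\frac{e\,\cal H}{H}K'\,,\nn\\
\Phi&=H^{\frac1{2(\tD-2)}}\,,\qquad H=1+e^2{\cal H}\,,\label{general}
\end{align}
{\it solve Kaluza-Klein AdS gravity wherever they are defined and $H>0$.}
\medskip

We shall also need the Boyer-Lindquist form. Differentiating the constraint in (\ref{kerrcone}) gives
\be
K=r^2\Gamma\,dr+\chi\,,\qquad \chi=-\sum_I\frac{\langle\sa Z_I,dZ_I\rangle}{r^2+a_I^2}\,,\label{K}
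\ee
where $Z_I$ are the blocks on which $\sa^2=-a_I^2$, including the $\psi$ plane. In the flat metric we have
\be
|dr|^2=\frac1{r^2\Gamma}\,,\qquad |\chi|^2=-r^2\Gamma\,,\qquad \chi\cdot dr=0\,.\label{norms}
\ee
Both one-forms annihilate $T$, so by (\ref{split}) the same relations hold on ${\rm AdS}\times S^1$. The vector $\chi^\sharp$ dual to $\chi$ is a combination of commuting Killing vectors, with coefficients that depend only on $r$. Shifting the differentials of the Killing coordinates by $-\eta(1-\eta)^{-1}\chi^\sharp dr$ removes the cross terms in (\ref{master}) and gives
\be
d\bar s^2=ds^2_{\rm AdS}+d\psi^2+\frac{\eta}{r^2\Gamma}\chi^2+\frac{\eta\,r^2\Gamma}{1-\eta}dr^2\,.\label{bl}
\ee
Inverting (\ref{master}), we also find that
\be
\bar g^{rr}=\frac{1-\eta}{r^2\Gamma}\,,\qquad \bar\nabla r=-\frac{\chi^\sharp}{r^2\Gamma}\quad\hbox{at}\quad\eta=1\,.\label{horizon}
\ee
The surfaces $\eta=1$ are therefore Killing horizons.

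\subsection{Ricci-flat Kerr/Rotating charged AdS black hole}

Take no flat directions, and let $\sa'$ rotate a timelike plane $Z_0$, with angle $t$, and $[\frac12(\tD-1)]$ spacelike planes $Z_i$, with angles $\phi_i$. For even $\tD$ there is one further spacelike direction, on which $\sa'=0$. We set $\varepsilon=1$ in that case and $\varepsilon=0$ otherwise. Introduce $s=\sinh\delta>0$, constants $|j_i|<1$ and a coordinate $\varrho$ by
\be
a=-\frac1s\,,\qquad a_I=\frac{j_I}{\sqrt{\Xi_I}}\,,\qquad r=\frac{\varrho}{\sqrt y}\,,\qquad \Xi_I=1+s^2j_I^2\,,\qquad y=1-s^2\varrho^2\,,\label{wumap}
\ee
where $j_0=1$, and $j=0$ for the unpaired direction. We use spheroidal coordinates on AdS, with direction cosines $\sum n_i^2=1$:
\be
Z_0^2=-(1+\varrho^2){\cal W}\,,\qquad Z_i^2=\frac{(\varrho^2+j_i^2)n_i^2}{1-j_i^2}\,,\qquad {\cal W}=\sum_i\frac{n_i^2}{1-j_i^2}\,.\label{spheroid}
\ee
In appendix C we show that these solve the constraint, and that (\ref{general}) becomes
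\be
d\tilde s^2=H^{\frac1{\tD-2}}\Big(ds^2_{\rm AdS}+\frac{2M}{UH}\widetilde K^2\Big),\qquad A=\frac{2Ms}{UH}\widetilde K\,,\qquad H=1+\frac{2Ms^2}{U}\,,\label{wu}
\ee
with
\begin{align}
\widetilde K&=\cosh\delta\;{\cal W}\,dt+\sqrt y\,\varrho^2\Gamma_0\,d\varrho-\sum_i\frac{j_i\sqrt{\Xi_i}\,n_i^2}{1-j_i^2}d\phi_i\,,\qquad
\Gamma_0=\frac1{1+\varrho^2}\sum_i\frac{n_i^2}{\varrho^2+j_i^2}\,,\nn\\
U&=\varrho^\varepsilon\,\Gamma_0\prod_I(\varrho^2+j_I^2)\,,\qquad 2M=\mu\,s^{3-\tD}\prod_I\Xi_I\,.
\end{align}
The products run over the planes in $Z'$, including $I=0$.

This is the general rotating charged black hole given in eqs.~(1)--(4) of \cite{Wu}, with unit AdS radius. The derivation covers $y>0$. The form (\ref{bl}) is rational in $\varrho$, so it solves the field equations in the rest of the exterior as well. We conclude that Wu's black holes are solutions in every dimension. Their charge parameter $\delta$ comes from the rotation parameter of the negative-dimensional sphere, and their rotation parameters come from the remaining ones of the Kerr metric.

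\subsection{Ricci-flat Kerr/Black droplet}

\subsubsection{Rotating droplets}

Now let $\tD=q+3$ with $q\ge2$, and set $a=1$. We write the metric of $\mathbb R^{\tD-1,2}$ as $-d\zeta^2+dz^+dz^-+dW^2$, with $W\in\mathbb R^{q+1}$. The generator $\sa'$ annihilates $\zeta$. It acts on $z^\pm=z\,e^{\pm\sqrt{-\nu}\,t}$ as the boost $\partial_t$, so that $a_0^2=\nu<0$. It rotates the planes of $W$, which have radii $W_i$ and angles $\phi_i$, with parameters $a_i=1/\omega_i$. A plane with $\omega_i=0$ is assigned to $Z_\perp$. So is the unpaired direction of $W$ when $q$ is even.

Let the index $\alpha$ run over the planes of $W$, over the unpaired direction with $\omega=0$, and over the Hopf plane with $W_*=\omega_*=1$ and $\phi_*=\psi$. After absorbing the non-zero $\omega_i^2$ into $\mu$, we define
\begin{align}
S_1&=\sum_\alpha\frac{W_\alpha^2}{1+\omega_\alpha^2r^2}\,,& S_2&=\sum_\alpha\frac{(1-\nu\omega_\alpha^2)W_\alpha^2}{(1+\omega_\alpha^2r^2)^2}\,,\nn\\
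{\cal M}&=\frac{\mu\,r(1+r^2)^{q/2}}{\prod_i(1+\omega_i^2r^2)}\,,& f&=r^2+\nu-{\cal M}\,.
\end{align}
The AdS condition and the constraint on $r$ are solved by
\be
z^2=\frac{(r^2+\nu)S_1}{-\nu}\,,\qquad \zeta^2=\frac{r^2}{-\nu}\sum_\alpha\frac{(1-\nu\omega_\alpha^2)W_\alpha^2}{1+\omega_\alpha^2r^2}\,.\label{embed}
\ee
We have $\eta={\cal M}/(r^2+\nu)$, and appendix C gives $r^2\Gamma=S_2/(r^2+\nu)$. The solution (\ref{master}) is therefore
\be
d\bar s^2=ds^2_{\rm AdS}+d\psi^2+\frac{\cal M}{S_2}\Big(S_1dt+\frac{S_2\,dr}{r^2+\nu}-\sum_\alpha\frac{\omega_\alpha W_\alpha^2\,d\phi_\alpha}{1+\omega_\alpha^2r^2}\Big)^2.\label{droplet}
\ee

\medskip
{\it Suppose that $\mu>0$, and that $f$ is positive between two simple zeros $\sqrt{-\nu}<r_1<r_2$. Then the $\tD$-dimensional solution is smooth on and between the Killing horizons $r=r_1$ and $r=r_2$. It is asymptotically locally AdS, and it has no closed causal curves between the horizons. Each horizon has cross-section $\mathbb R^{q+1}$ and meets the conformal boundary in a sphere $S^q$.}
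\medskip

We check these properties in turn. The Hopf plane makes $S_1$ and $S_2$ strictly positive. Since $\partial_rz^2=2rS_2/(-\nu)>0$, the variables $(t,r,W)$ with $r>\sqrt{-\nu}$ and $W\in\mathbb R^{q+1}$ form a chart on the branch $\zeta>0$ of AdS. The expressions $W_i^2$ and $W_i^2d\phi_i$ are smooth in the Cartesian components of $W$. Thus (\ref{droplet}) is smooth in the whole chart, including the axes and the zeros of $f$. Being of Kerr-Schild form, it is Lorentzian and has the same determinant as ${\rm AdS}\times S^1$. Moreover
\be
H=1+\frac{\cal M}{(1+r^2)^2S_2}\ge1\,,
\ee
so $\partial_\psi$ is spacelike and the reduced fields (\ref{general}) are smooth.

By (\ref{horizon}), each zero $r_h$ of $f$ is a Killing horizon. Its cross-section is parameterized by $W\in\mathbb R^{q+1}$, and its angular velocities are
\be
\Omega_i=\frac{\omega_i(r_h^2+\nu)}{1+\omega_i^2r_h^2}\,.
\ee
In the coordinates of (\ref{bl}) we have
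\be
\bar g^{tt}=-\frac1{r^2+\nu}\Big(\frac1{S_1}+\frac{\cal M}{S_2f}\Big)<0\qquad\hbox{for}\quad r_1<r<r_2\,,
\ee
so $t$ is a time function in that region.

Infinity lies at $u=1/|W|\to0$. The quantities $u^2S_1$, $u^2S_2$, $u^2K$ and $u^2ds^2_{\rm AdS}$ all extend smoothly to $u=0$, where $u^2S_2>0$. Hence $H=1+O(u^2)$, and both $A$ and $u^2d\tilde s^2$ extend smoothly. The latter is non-degenerate, because the determinant of $\Phi^{-2}d\tilde s^2$ is $1/H$ times that of AdS. The metric is thus conformally compact. The scalar tends to its vacuum value and $F^2\to0$, so the field equations make it asymptotically locally AdS.

It remains to see that the hypothesis can be met. For $\omega_i=0$ the function $f$ is negative at $r=\sqrt{-\nu}$ and at large $r$, and for small $\mu$ it is positive somewhere in between. Its derivative is strictly concave for $r>0$, with $f'(0)<0$, so $f$ has exactly two positive zeros and both are simple. They persist for all sufficiently small $\omega_i$. Regular droplets therefore exist for every $\tD\ge5$, with $[\frac12(\tD-2)]$ independent rotation parameters.

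For even $\tD$ these solutions are a different real section of the complexified family of section 3.2, or limits of it. For odd $\tD$ they involve an odd number of flat directions $Z_\perp$, and they are not of the form (\ref{wu}).

\subsubsection{Static droplets}

When $\omega_i=0$, we put $\gamma=1-\nu$ and
\be
|W|^2=\frac{\gamma\,w^2}{(1+r^2)(1-w^2)}\,,\qquad 0\le w<1\,.\label{w}
\ee
The Boyer-Lindquist form of the solution is then
\begin{align}
d\tilde s^2={}&\frac{H^{\frac1{\tD-2}}}{(1+r^2)(1-w^2)}\bigg[-\frac{(1-\nu w^2)f}{H}dt^2+\gamma\,w^2d\Omega_q^2\nn\\
&\qquad+\gamma(1+r^2w^2)\Big(\frac{dr^2}{(1+r^2)f}+\frac{dw^2}{(1-w^2)(1-\nu w^2)}\Big)\bigg],\nn\\
A={}&-\frac{(1-\nu w^2){\cal M}}{\gamma(1+r^2w^2)H}\,dt\,,\qquad H=1+\frac{(1-w^2){\cal M}}{\gamma(1+r^2w^2)}\,,\label{static}
\end{align}
with ${\cal M}=\mu r(1+r^2)^{q/2}$ and $f=r^2+\nu-{\cal M}$. The fields are analytic in $\nu$, so they solve the equations for all $\nu<1$. The sphere shrinks smoothly at $w=0$.

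Regularity at a positive zero of $f$, simple or double, follows from the identity
\be
\gamma(1+r^2w^2)H=(1-\nu w^2)(1+r^2)-(1-w^2)f\,.
\ee
It shows that the $(t,r)$ part of the metric is a smooth positive multiple of $-fdt^2+dr^2/f$, up to a smooth $dr^2$ term. It also shows that $A_t+(r^2+\nu)/(1+r^2)$ is divisible by $f$. The fields are therefore smooth in the coordinate $t+\int dr/f$, after a gauge transformation. The horizon temperatures are $|f'(r_h)|/4\pi$.

On the boundary $w=1$, we set $r=1/\rho$ and choose the conformal frame in which the sphere has radius $\rho$. This gives
\be
ds^2_\partial=-{\cal F}dt^2+\frac{d\rho^2}{\cal F}+\rho^2d\Omega_q^2\,,\qquad {\cal F}=1+\nu\rho^2-\frac{\mu(1+\rho^2)^{q/2}}{\rho^{q-1}}\,.
\ee
This is a black hole with event horizon at $\rho=1/r_2$ and cosmological horizon at $\rho=1/r_1$. In five dimensions
\be
{\cal F}=1-\frac\mu\rho-\mu\rho+\nu\rho^2\,,\qquad A_\partial=-\frac\mu\rho\,dt\,,
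\ee
so the boundary carries a Coulomb field.

The cosmological horizon can be sent to infinity. For $\tD=5$ and $0<r_1<1/\sqrt3$, choose
\be
\mu=\frac{2r_1}{1+3r_1^2}\,,\qquad \nu=\frac{r_1^2(1-r_1^2)}{1+3r_1^2}\,.
\ee
Then $f=(r-r_1)^2\big(\sqrt{1-3\mu^2}-\mu(r-r_1)\big)$, so the bulk horizon at $r_1$ is extremal. Using $r=r_1+1/\rho$ instead, we find ${\cal F}=\sqrt{1-3\mu^2}-\mu/\rho$. The boundary is now a Schwarzschild black hole with a solid-angle deficit, and a single droplet hangs from its horizon.

For $\tD=5$ and $\tD=7$, Kaluza-Klein AdS gravity is the single-charge truncation of maximal gauged supergravity. The reduction formulae of \cite{embed}, with the identifications listed in \cite{ML}, lift the droplets to type IIB supergravity and to M-theory. The lifts are regular, since $H$ is bounded and $H\ge1$. In particular (\ref{static}) with $\tD=5$ is an exact bulk geometry for ${\cal N}=4$ super Yang-Mills theory on a black hole background with an R-symmetry Coulomb field.

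\subsection{Quaternionic hyperbolic space/Yang-Mills solution}

We finish with a non-abelian application of section 2.2. Quaternionic hyperbolic space is the unit ball in $\mathbb H\oplus\mathbb H^{m+1}$, with coordinates $(x,Z)$ and metric
\be
d\hat s^2=\frac{|dx|^2+|dZ|^2}{\Delta}+\frac{|\bar x\,dx+Z^\dagger dZ|^2}{\Delta^2}\,,\qquad \Delta=1-|x|^2-|Z|^2\,.
\ee
It is Einstein with $\lambda=-(d+16)$, where $d=4m$. With $\rho=|Z|$ we have $Z^\dagger dZ=\rho\,d\rho+\rho^2\sigma$, where $\sigma$ is the imaginary quaternion with components $\sigma^i$. The metric is thus of the form (\ref{ansatz}), with $p+2=5$ and $X^2=\rho^2/\Delta$. Its fields do not depend on $d$, so (\ref{einstein}) holds for all real $d$.

Setting $\tD=q+5$ and $d=-(q+6)$, and writing $\theta={\rm Im}(\bar x\,dx)$, we obtain from (\ref{map})
\begin{align}
d\tilde s^2&=\frac{\Phi^2}{\rho^2}\Big(|dx|^2+d\rho^2+\frac{d\Delta^2}{4\Delta}+\frac{|\theta|^2}{1-|x|^2}+\Delta\,ds_q^2\Big),\nn\\
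\tilde h_{ij}&=\frac{1-|x|^2}{\Delta}\,\delta_{ij}\,,\qquad A=\frac{\theta}{1-|x|^2}\,.
\end{align}
Here $q\ge2$ and $ds_q^2$ has Einstein constant $q-10$. The field strength is that of an instanton, $F=d\bar x\wedge dx/(1-|x|^2)^2$. Taking $ds_q^2$ to be AdS$_2$ gives a solution of seven-dimensional maximal gauged supergravity. It is only a local solution, since the scalars diverge at $\Delta=0$.

\section{Conclusion}

We have extended the correspondence of \cite{ML} to all infinite families of homogeneous spheres, to Einstein metrics with any cosmological constant, and to Ricci-flat cones. In each case the proof comes from one identity. When $n=-(\tD-2)$, the combination ${\cal R}_{ab}-{\cal R}_\Sigma g_{ab}$ of the higher-dimensional Ricci tensor is the field equation of the AdS theory.

The cone version turns the Ricci-flat Kerr metric with arbitrary angular momenta into the family (\ref{general}). This family contains the general rotating Kaluza-Klein AdS black holes, together with regular black droplets in all dimensions $\tD\ge5$.

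Some limitations remain. As in \cite{ML}, the Ricci-flat solution must be known as a function of $n$. The null-cone map has been established in one direction only, and we have not included NUT charges. The two horizons of a droplet generally have different temperatures and electric potentials, and we have not studied their stability. It would be interesting to compute the holographic stress tensor of (\ref{static}), and to find regular non-abelian solutions from cones with $Sp(m+1)$ symmetry.

\appendix

\section{Kaluza-Klein reduction and curvature tensor}

Locally, (\ref{ansatz}) is a bundle over the base $\Sigma_d$ with fibre $P$. Its connection ${\cal B}^i$ is the Hopf connection, with curvature two-forms $2J^i$. As matrices in an orthonormal frame $e^\alpha_\Sigma$ of the base, these satisfy $J^iJ^j+J^jJ^i=-2\delta^{ij}$.

Choose a $G$-invariant orthonormal frame $e^a_P$ on $P$, and set
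\be
e^a=e^a_P+\xi^a_i\,{\cal B}^i\,,\qquad e^\alpha=Xe^\alpha_\Sigma\,,\qquad \beta_a=\partial_a\log X\,,\qquad f^a_{\alpha\beta}=\frac2{X^2}\,\xi^a_iJ^i_{\alpha\beta}\,.
\ee
The structure equations are
\be
de^a=-\omega^a{}_b\wedge e^b+\tfrac12f^a_{\alpha\beta}\,e^\alpha\wedge e^\beta\,,\qquad
de^\alpha=-\omega^\Sigma_{\alpha\beta}\wedge e^\beta+\beta_a\,e^a\wedge e^\alpha\,,
\ee
where $\omega_{ab}$ is the spin connection of $P$ with $e^c_P$ replaced by $e^c$. They give
\be
\hat\omega_{ab}=\omega_{ab}\,,\qquad \hat\omega_{a\alpha}=-\beta_ae^\alpha+\tfrac12f_{a\alpha\beta}e^\beta\,,\qquad
\hat\omega_{\alpha\beta}=\omega^\Sigma_{\alpha\beta}-\tfrac12f_{a\alpha\beta}e^a\,.
\ee
The algebra of the $J^i$ implies $\sum_\gamma f_{a\gamma\alpha}f_{b\gamma\alpha}=4X^{-4}\tau_{ab}$ for each $\alpha$. From $\Theta=d\hat\omega+\hat\omega\wedge\hat\omega$ we then find, with no sums over $\alpha\ne\beta$,
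\begin{align}
\hat R_{abcd}&=R_{abcd}\,,\nn\\
\hat R_{a\alpha b\alpha}&=-\nabla_a\beta_b-\beta_a\beta_b+X^{-4}\tau_{ab}\,,\nn\\
\hat R_{\alpha\beta\alpha\beta}&=X^{-2}R^\Sigma_{\alpha\beta\alpha\beta}-\beta_a\beta^a-\tfrac34f_{a\alpha\beta}f^a_{\alpha\beta}\,.
\end{align}
The isotropy group $O(d)$, $U(m)$ or $Sp(m)$ fixes a copy of $P$ pointwise. It contains $-1$ and is transitive on the unit vectors of the base. Hence $\hat R_{a\alpha}=0$ and $\hat R_{\alpha\beta}\propto\delta_{\alpha\beta}$. Taking traces, and using $\nabla_a\beta_b+\beta_a\beta_b=X^{-1}\nabla_a\nabla_bX$, gives (\ref{ricci}).

\section{Equations of the AdS theory}

Consider the action
\be
\int\sqrt{|\bar g|}\,\big(\bar R+d\,(\kappa-\bar\tau)\big)\,,\qquad d=2-N\,,\label{baraction}
\ee
for $G$-invariant metrics, with the vectors $\xi^a_i$ held fixed. The variation of $\bar\tau$ is $-\bar\tau_{ab}\,\delta\bar g^{ab}$. Since $G$ is compact, invariant variations give the full set of equations
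\be
\bar R_{ab}+d\,\bar\tau_{ab}=\Lambda\,\bar g_{ab}\,,\qquad \Lambda=\tfrac12\big(\bar R+d\kappa-d\bar\tau\big)\,.
\ee
The trace gives $(2-N)\Lambda=d(\kappa-2\bar\tau)$, so $\Lambda=\kappa-2\bar\tau$, and we obtain (\ref{E}). Conversely, the trace of (\ref{E}) reproduces this value of $\Lambda$.

For the metric (\ref{lift}), put $g'=\Phi^{-2}\tilde g$ and $v=\sqrt{\det\tilde h}=\Phi^{\tD-2}$. The standard group-manifold reduction \cite{SS} turns (\ref{baraction}) into
\be
\sqrt{|g'|}\,v\Big(R'+(\partial\log v)^2-\tfrac14\tr(\tilde h^{-1}D\tilde h)^2-\tfrac14\tilde h_{ij}F^i\!\cdot\!F^j+R_G+d\,(\kappa-\tr\tilde h)\Big),
\ee
with indices contracted using $g'$. Up to a total derivative, the first term equals
\be
\sqrt{|\tilde g|}\,\big(\widetilde R-(\tD-1)(\tD-2)(\partial\log\Phi)^2\big)\,.
\ee
With $d=2-k-\tD$ and $\kappa=2k+1-\tD$, we arrive at (\ref{ads}).

Maximal gauged supergravity in seven dimensions is given in eqs.~(11)--(13) of \cite{CLPST}. Without the three-forms and the Chern-Simons term, its Lagrangian is
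\be
R-\tfrac14\tr({\cal T}^{-1}D{\cal T})^2-\tfrac18{\cal T}^{-1}_{IK}{\cal T}^{-1}_{JL}F^{IJ}\!\cdot\!F^{KL}-\tfrac12g^2\big(2\,\tr{\cal T}^2-(\tr{\cal T})^2\big)\,,\label{sugra}
\ee
where ${\cal T}$ is a symmetric unimodular $5\times5$ matrix and $F^{IJ}$ are the $SO(5)$ field strengths. We set
\be
g=2\,,\qquad {\cal T}={\rm diag}\,(\Phi^{-6}\tilde h,\ \Phi^4,\ \Phi^4)\,,\qquad A^{ij}=\epsilon^{ijl}A^l\,,
\ee
with all other fields zero. These are the singlets of $SO(2)\subset SO(5)$, except for $A^{45}$ and three of the three-forms. The sources for those fields vanish, as does the Chern-Simons current, because they require four antisymmetrized indices or a non-zero $F^{45}$. The truncation is therefore consistent.

Using $\det\tilde h=\Phi^{10}$, the last three terms of (\ref{sugra}) become
\be
-\tfrac14\tr(\tilde h^{-1}D\tilde h)^2-5(\partial\log\Phi)^2\,,\qquad -\tfrac14\Phi^2\tilde h_{ij}F^i\!\cdot\!F^j\,,\qquad \Phi^{-2}(R_G+8\,\tr\tilde h)\,.
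\ee
This is (\ref{ads}) with $k=3$ and $\tD=7$.

\section{Black hole and droplet coordinates}

For the black holes, (\ref{wumap}) implies
\be
\frac1{r^2+a_I^2}=\frac{y\,\Xi_I}{\varrho^2+j_I^2}=y\Big(\frac{y}{\varrho^2+j_I^2}+s^2\Big),\qquad \frac1{r^2+a^2}=s^2y\,,\qquad dr=\frac{d\varrho}{y^{3/2}}\,.
\ee
Summing over the blocks of $Z'$, the coordinates (\ref{spheroid}) obey
\be
\sum Z_I^2=-1\,,\qquad \sum\frac{Z_I^2}{\varrho^2+j_I^2}=0\,,\qquad \sum\frac{Z_I^2}{(\varrho^2+j_I^2)^2}=\Gamma_0\,.
\ee
The $\psi$ plane has $Z_*^2=1$, and its contribution cancels the terms that involve $\sum Z_I^2$. Thus the constraint in (\ref{kerrcone}) holds and $\Gamma=y^4\Gamma_0$. Equation (\ref{K}) then gives $K'=y\widetilde K$ and $e=-sy$. Finally,
\be
\det(r+\sa')=y^{-\frac12(\tD+1)}\varrho^\varepsilon\prod_I\frac{\varrho^2+j_I^2}{\Xi_I}\,,
\ee
so that ${\cal H}=2M/(y^2U)$. Substituting into (\ref{general}) gives (\ref{wu}).

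For the droplets, the two conditions to be solved are
\be
-\zeta^2+z^2+\sum_\alpha W_\alpha^2=0\,,\qquad -\frac{\zeta^2}{r^2}+\frac{z^2}{r^2+\nu}+\sum_\alpha\frac{\omega_\alpha^2W_\alpha^2}{1+\omega_\alpha^2r^2}=0\,.
\ee
They are linear in $\zeta^2$ and $z^2$, and their solution is (\ref{embed}). The coefficient of $W_\alpha^2/(1+\omega_\alpha^2r^2)$ in $\Gamma$ is
\be
\frac{1-\nu\omega_\alpha^2}{\nu r^2}-\frac1{\nu(r^2+\nu)}+\frac{\omega_\alpha^4}{1+\omega_\alpha^2r^2}=\frac{1-\nu\omega_\alpha^2}{r^2(r^2+\nu)(1+\omega_\alpha^2r^2)}\,,
\ee
which gives $r^2\Gamma=S_2/(r^2+\nu)$. The boost plane has $|\partial_t|^2=\nu z^2=-(r^2+\nu)S_1$, so it contributes $S_1dt$ to $\chi$.

In the static case, (\ref{w}) gives
\be
S_1=\frac{1-\nu w^2}{(1+r^2)(1-w^2)}\,,\qquad S_2=\frac{\gamma(1+r^2w^2)}{(1+r^2)^2(1-w^2)}=S_1-\frac{r^2+\nu}{(1+r^2)^2}\,,
\ee
and the embedding (\ref{embed}) gives
\be
ds^2_{\rm AdS}=-(r^2+\nu)S_1dt^2+\frac{S_2\,dr^2}{r^2+\nu}+\frac{(1+r^2)S_2\,dw^2}{(1-w^2)(1-\nu w^2)}+|W|^2d\Omega_q^2\,.
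\ee
After reducing (\ref{bl}) along $\psi$, the coefficient of $dr^2$ is $S_2/f$ and that of $dt^2$ is
\be
-(r^2+\nu)S_1+\frac{{\cal M}S_1^2}{S_2H}=-\frac{S_1f}{H}\,.
\ee
Multiplying by $\Phi^2$ gives (\ref{static}).

\end{document}
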